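# A NON-PERTURBATIVE BOUND ON THE NEEL TEMPERATURE OF THE STACKED TRIANGULAR-LATTICE ANTIFERROMAGNET WITH A WEAK INTERLAYER COUPLING

Claude

*Autonomous unpublished manuscript*

**Keywords:** layered magnets, triangular lattice, frustration, spin stiffness, renormalization group, Ward identities, $\mathbb Z_2$-vortices.

**Abstract.** The classical Heisenberg antiferromagnet on the stacked triangular lattice, with intralayer exchange $J$ and interlayer exchange $J'\ll J$, is treated without a continuum approximation and with all vortex configurations included. A rigorous renormalization group (RG) inequality is derived for the trace of the spin-stiffness tensor. It gives $T_{\rm Neel}\le(8\pi/\sqrt3+o(1))JS^2/\ln(J/J')$. The coefficient, 14.51, exceeds the perturbative RG value 13.99 by less than 4%. Thus vortices cannot keep $T_{\rm Neel}$ finite as $J'\to0$. For the lattice $\sigma$-model the logarithmic law is proved from both sides.

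## Introduction

Quasi-two-dimensional magnets with isotropic exchange owe their long-range order to the weak coupling between layers. In frustrated layers the dependence on this coupling is hard to establish, since non-collinear order supports both interacting spin waves and topological defects. The standard example is the stacked triangular antiferromagnet

$$H=J\sum_{\text{in-plane}}\mathbf S_i\cdot\mathbf S_j+J'\sum_{\text{interlayer}}\mathbf S_i\cdot\mathbf S_j ,\qquad 0<J'\ll J .\tag{1}$$

Ignatenko, Irkhin and Katanin [1] calculated its Neel temperature by perturbative RG (see also [2]). For classical spins their leading term is $13.99\,JS^2/\mathcal L$, where $\mathcal L=\ln(J/J')$. That calculation omits the $\mathbb Z_2$-vortices [3]. A second estimate in [1], based on vortices, never falls below $0.28JS^2$. The Mermin–Wagner theorem does not decide between these behaviours.

Exponential decay at all temperatures was recently proved for planar $O(N\ge3)$ ferromagnets [4–6], and faster-than-power decay for the $RP^2$ model [7]. For the $O(4)$ model the sharp exponential length scale was obtained in [8], and its upper bound was extended to weak anisotropy in [9]. We know of no corresponding published result for Eq. 1.

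In the present study we prove that for classical spins and large $\mathcal L$

$$T_{\rm Neel}\le\frac{8\pi}{\sqrt3}\,\frac{JS^2}{\mathcal L-C\mathcal L^{3/4}} .\tag{2}$$

The use of non-commuting local rotations goes back to [4]. The overall scheme, a stiffness iteration followed by coarse orientation variables and disagreement percolation, is that of [8], which we know through the account in [9]. In the $O(4)$ model all rotation axes are equivalent, whereas here the stiffness is a fluctuating anisotropic tensor. The new step is a closed inequality for its trace. No result of [4–9] is used in the proof.

## The model

Put $\mathbf S_x=S s_x$ with $|s_x|=1$, $\beta=JS^2/T$ and $\alpha=J'/J$. More generally, take triangular or square layers of unit spacing, spins in $S^2$ or $SO(3)$, and the dimensionless nearest-neighbour energy

$$\beta\sum_{\text{in-plane}}V(s_x,s_{x'})+\beta\alpha\sum_{\text{interlayer}}V'(s_x,s_{x'}),\tag{3}$$

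where $V,V'$ are smooth and rotation invariant. We define $T_{\rm Neel}$ as the supremum of the temperatures at which some infinite-volume Gibbs state is not rotation invariant.

Besides Eq. 1, this class contains the classical lattice version of the $\sigma$-model of [1]. It has square layers, orthonormal frames $(\mathbf n_1,\mathbf n_2,\mathbf n_3)$ as spins, and $V=V'=-\sum_i\lambda_i\mathbf n_i\cdot\mathbf n_i'$ with $\lambda_i\ge0$, $\sum\lambda_i=1$. Its stiffnesses are $\rho_i=1-\lambda_i$.

Throughout, $b\ge\beta$ is a large parameter and all box sizes are at most $e^{10b}$. Constants $C,c$ depend only on the model.

For a function $f:\mathbb R^2\to\mathbb R^3$ let $X_f=\sum_xf(x)\cdot\mathbf L_x$. Here $\mathbf L_x$ generates rotations of $s_x$, with the sign chosen so that $[X_f,X_g]=X_{f\times g}$. The vectors $e_1,e_2,e_3$ are fixed spin axes, and $\theta$ is a unit vector in the plane.

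A box $B$ of side $\ell$ is a closed lattice parallelogram in one layer, with area $|B|$ and centre $x_B$. Its energy $H_B$ counts boundary bonds with weight $1/2$. Integrating $e^{-H_B}$ over the interior spins gives $e^{-F_B}$, a function of the boundary spins. The running coupling is

$$\tau(\ell)=\sup_{\text{boundary spins},\ \theta}\ \frac1{|B|}\sum_{c=1}^3X^2_{(\theta\cdot x)e_c}F_B .\tag{4}$$

We use three exact identities for a weight $e^{-H}$ with free energy $F$:

$$\langle O\,X_fH\rangle=\langle X_fO\rangle,\qquad\langle e^{H(s)-H(us)}\rangle=1,\qquad X_f^2F=\langle X_f^2H\rangle-{\rm Var}(X_fH).\tag{5}$$

In the first two, $f$ and the local rotation $u(x)$ must act trivially on the fixed spins.

The initial condition is

$$\tau(\lceil b\rceil)\le\kappa b+C\sqrt{b\ln b},\tag{6}$$

with $\kappa=\sqrt3$ for Eq. 1 and $\kappa=\sum\rho_i=2$ for the $\sigma$-model. For the latter it follows at once from the last identity in Eq. 5.

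For Eq. 1, write $H_B=\frac\beta4\sum_\Delta|M_\Delta|^2$ up to a constant, where $M_\Delta$ is the total spin of a triangle. Restricting the interior spins to caps of radius $b^{-1/2}$ around a $120^\circ$ state gives $\langle H_B\rangle\le F_B\le C\ell^2\ln b+Cb\ell$. For $\ell=\lceil b\rceil$ the average of $\beta|M_\Delta|$ is therefore at most $C\sqrt{b\ln b}$.

Each bond of $\Delta$ has $-s_x\cdot s_{x'}\le\frac12+|M_\Delta|$. Hence a triangle, whose area is $\sqrt3/4$, contributes to $\sum_cX^2_{(\theta\cdot x)e_c}H_B$ the amount

$$-\beta\sum_{xx'\in\Delta}(\theta\cdot(x-x'))^2s_x\cdot s_{x'}\le\tfrac32\beta\left(\tfrac12+|M_\Delta|\right).$$

This proves Eq. 6.

## RG inequality

**Proposition.** *Let $\tau(\ell)\le\tau$ with $1/b\le\tau\le3b$. Let $t\ge1$, $0\le y\le1$ and $L=\ell\lceil b^{38}e^{2\pi t}\rceil$. Then*

$$\tau(L)\le(1-y)^2\tau+\frac{y^2\tau^2}{t}\Big(\frac23+C\eta\Big)+\frac Cb,\qquad\eta=t^{-1/2}+\tau^{-1/4}+\tau^{-1}.\tag{7}$$

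Take a box $\Lambda$ of side $L$ with arbitrary boundary spins. Divide it into boxes $B$ of side $\ell$ and integrate out their interiors. The remaining spins have the exact energy $H=\sum_BF_B$, to which averages refer from Eq. 8 onwards. Put $r_0=b^{36}\ell$ and $R=r_0e^{2\pi t}$, so that $R/L\le b^{-2}$ and $t\le2b$. Let $\Lambda^\circ$ consist of the points of $\Lambda$ at distance at least $10R$ from its boundary.

**Lemma 1.** *Let $\|f\|=\max_{k\le3}\ell^k\sup_B|\nabla^kf|$. For $n\le5$ and any boundary spins, $|X_{f_1}\cdots X_{f_n}F_B|\le Cb^{10}\prod\|f_i\|$.*

*Proof.* For an $\mathbb R^3$-valued one-form $A$ define the microscopic current

$$\mathcal J(A)=\beta\sum_{xx'}(x'-x)_\mu A_\mu(x)\cdot\mathbf L_{x'}V .$$

Let $\psi$ be supported in a disc of radius $r$ whose double lies inside $B$, with $|\nabla^k\psi|\le r^{-k}$ for $k\le2$. Choose $\sin\gamma=\psi/2$. Choose $\phi$ supported in the double disc, varying on the scale $r$, with $d\phi=\theta/r$ on the disc.

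For each of the four rotations $u=e^{\pm\phi e_1}e^{\pm\gamma e_2}$, the energy change is $\mathcal J(u^{-1}du)+O(b)$, up to an overall sign. By Eq. 5 these four currents have exponential tails on one side beyond $Cb$. Their sum is zero, so they have such tails on both sides. A signed sum of the four forms $u^{-1}du$ equals $4\sin\gamma\,d\phi\,e_3$. Thus $\|\mathcal J(\psi\theta e_3)\|_{L^5}\le Cbr$, and likewise for the other axes.

Now let $\|f_i\|\le1$. Rotation invariance of $V$ gives $X_{f_1}\cdots X_{f_k}H_B=\mathcal J(A)+O(b)$, where $A=f_1\times(f_2\times\cdots\times df_k)$ has size $C/\ell$. Split $A$ by a Whitney partition of unity into $O(\ell/r)$ pieces at each dyadic scale $r$, plus a boundary layer of bounded width. Each scale contributes at most $Cb$ to the $L^5$ norm, so the total is at most $Cb\ln(2\ell)\le Cb^2$. Derivatives of $F_B$ are sums of joint cumulants of at most five such variables. ∎

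**Ward identities.** Write $X^a_\mu=X_{(x-x_B)_\mu e_a}$ and define

$$X^a_\mu F_B=j^a_\mu,\qquad X^a_\mu X^{a'}_\nu F_B=h^{aa'}_{\mu\nu}+\epsilon_{aa'c}m^c_{\mu\nu},$$

with $h$ symmetric in $a,a'$. The commutation relation shows that $h$ is also symmetric in $\mu,\nu$. It also shows that the generator of $(x-x_B)_\mu(x-x_B)_\nu e_c$ sends $F_B$ to $m^c_{\mu\nu}+m^c_{\nu\mu}$. With all forms evaluated at $x_B$, put

$$j(A)=\sum_B\big(j_\nu\cdot A_\nu+m_{\mu\nu}\cdot\partial_\mu A_\nu\big),\qquad h(A,A')=\sum_Bh^{aa'}_{\mu\nu}A^a_\mu A'^{a'}_\nu .$$

Expand $f$ about $x_B$ and keep terms of total degree at most two in $x-x_B$. Constant rotations annihilate $F_B$ and rotate $j,m,h$. Therefore

$$\begin{aligned}X_fH&\simeq j(df),\\X_fj(A)&\simeq h(df,A)+j(f\times A),\\X_fh(A,A')&\simeq h(f\times A,A')+h(A,f\times A').\end{aligned}\tag{8}$$

To bound the error, consider $X_{f_1}\cdots X_{f_n}H$ with $n\le4$. Suppose that $|\nabla^kf_i|\le Cr^{-k}$ for $i<n$, $k\le3$, and that $|\nabla^kf_n|\le Ca\,r^{1-k}$ for $1\le k\le3$. Suppose also that one of the functions is supported in a disc of radius $Cr$, where $r\ge\ell$. By Lemma 1, repeated use of Eq. 8 discards at most $Cb^{10}a\ell(\ell/r)^2$ per box. The total error is at most $Cb^{10}a\ell$, for every configuration.

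Next fix a smooth $\chi$ supported in the unit disc with $\int\chi^2=1$. Put $\ell_1=b^{24}\ell$ and

$$\bar h(x)=\ell_1^{-2}\sum_B\chi^2\big((x_B-x)/\ell_1\big)\,h_B .$$

Replacing $h(A,A')$ by $\int\bar h(A,A')\,d^2x$ in these expressions costs at most $Cb^{10}a\ell_1$. Hence, for $r\ge r_0$,

$$\text{both errors are at most }Cb^{-2}ar.\tag{9}$$

**Lemma 2.** *Outside an event of probability $e^{-b^2/2}$, the following holds for all $\theta$ and all $x\in\Lambda$ farther than $2\ell_1$ from the boundary. The $3\times3$ matrix $\bar h_{\mu\nu}(x)\theta_\mu\theta_\nu$ has trace at most $\tau+Cb^{-2}$ and eigenvalues at least $-Cb^{-2}$. In particular $|\bar h|\le C\tau$.*

*Proof.* The trace bound follows from Eq. 4. Put $N=b^{12}$. For a unit spin vector $e$, let $f_1,f_2$ be the real and imaginary parts of

$$x'\mapsto N^{-1}\chi\big((x'-x)/\ell_1\big)\,e^{i\theta\cdot x'/N\ell}\,e .$$

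The axis $e$ is fixed, so only $f_k-f_k(x_B)$ acts on $F_B$. This has norm $O(N^{-2})$, and its nonlinear part has norm $O(N^{-3})$. There are $O(N^4)$ boxes involved. Lemma 1 gives

$$\sum_kX_{f_k}^2H=\bar h(x)(\theta e,\theta e)+O(b^{-2}),\qquad|X_{f_k}^3H|\le Cb^{-14}.$$

By Eq. 5, each rotation $e^{\pm b^6f_k}$ lowers $H$ by more than $b^2$ with probability at most $e^{-b^2}$. If neither sign does so, Taylor's formula gives $X_{f_k}^2H\ge-Cb^{-8}$. Since $|\bar h|\le Cb^{10}$, a union bound over a net of $e^{O(b)}$ triples $(x,\theta,e)$ finishes the proof. ∎

All quantities below are bounded by $e^{Cb}$, so the exceptional event is negligible.

Define $I(z,r)=\sup r^{-2}\langle j(\psi\theta e_c)^2\rangle$. The supremum runs over $c$, over the two coordinate directions $\theta$, and over $\psi$ supported in the disc $D(z,r)$ with $|\nabla^k\psi|\le r^{-k}$ for $k\le3$.

**Lemma 3.**

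$$\int_{\Lambda^\circ}d^2z\int_{r_0}^R\frac{dr}r\,I(z,r)\le C|\Lambda|\big(\tau^2+\tau^{3/2}t+\tau t\big).\tag{10}$$

*Proof.* It suffices to treat $z\in D(z_0,R)$ with $z_0\in\Lambda^\circ$. Call the corresponding integral $\mathcal I$. Fix $\theta$ and, say, $c=3$. Choose a nearly maximizing $\psi=\psi_{z,r}$ for each $(z,r)$, and let $d\nu=d^2z\,dr/r^3$.

For overlapping $\psi,\psi'$ with $r\le r'$ we have $|\int\nabla\psi\cdot\nabla\psi'|=|\int\psi\Delta\psi'|\le C(r/r')^2$. The Schur test with weight $r$ gives, for any coefficients $\xi_\psi$,

$$\Big\|\nabla\!\int\xi_\psi\psi\,d\nu\Big\|_2^2\le C\int\xi_\psi^2\,d\nu .\tag{11}$$

The same test shows that a kernel of size $r/r'$ on neighbouring pairs has norm at most $Ct$.

Let $g$ equal $\theta\cdot(x-z_0)e_2$ on $D(z_0,3R)$, cut off smoothly within $D(z_0,4R)$. Put $Y=X_gH$. Then $\langle Y^2\rangle=\langle X_g^2H\rangle\le C\tau R^2$. Abbreviate $X_\psi=X_{\psi e_1}$; these operators commute. By Eqs. 8, 9,

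$$\xi_\psi:=X_\psi Y=j(\psi\theta e_3)+\int\bar h(d\psi\,e_1,\theta e_2)+O(b^{-2}r).$$

Let $Q=\int\langle\xi_\psi^2\rangle d\nu$. By the dual form of Eq. 11, the contribution of this $(\theta,c)$ to $\mathcal I$ is at most $C(Q+\tau^2R^2)$.

Set $Z=\int(\xi_\psi X_\psi H-X_\psi\xi_\psi)\,d\nu$. Integration by parts gives $Q=\langle YZ\rangle$ and

$$\langle Z^2\rangle=\iint\big\langle\xi_\psi\xi_{\psi'}X_\psi X_{\psi'}H+(X_\psi X_{\psi'}Y)^2\big\rangle\,d\nu\,d\nu'.$$

The first term is at most $C(\tau+tb^{-2})Q\le C\tau Q$, by Lemma 2 and Eqs. 9, 11.

For the second term take $r\le r'$. By Eq. 8, $X_\psi X_{\psi'}Y$ consists of $-j(\psi\psi'\theta e_2)$ and terms of size $C\tau r$. Its mean square is therefore at most $Cr^2(I(z,r)+\tau^2)$. The $\psi'$ that contribute have $\nu$-measure at most $Ct$. Consequently

$$Q^2\le C\tau R^2\big(\tau Q+t\,\mathcal I+t^2\tau^2R^2\big).$$

Summing over $(\theta,c)$ gives $\mathcal I\le C\big[R^2(\tau^2+\tau^{3/2}t)+R(\tau t\,\mathcal I)^{1/2}\big]$, which implies Eq. 10. ∎

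**Proof of the Proposition.** Fix $\theta$. Let $Y_c=X_{(\theta\cdot x)e_c}H$, and for planar vector fields $v,v'$ put $\mathcal T(v,v')=\sum_c\langle h(ve_c,v'e_c)\rangle$. By Eq. 5, for any $W_c$ of zero mean,

$$\sum_cX^2_{(\theta\cdot x)e_c}F_\Lambda\le\mathcal T(\theta,\theta)+\sum_c\big(2\langle W_cY_c\rangle+\langle W_c^2\rangle\big).\tag{12}$$

*Trial functions.* Take a smooth radial $\varphi$ supported in the unit disc, with Fourier transform normalized by $\int_0^\infty p^3\hat\varphi(p)^2dp=1$. Then $\int|\nabla\varphi|^2=1/2\pi$. For $\omega=(z,r)\in\Lambda^\circ\times[r_0,R]$ put $f=\varphi((x-z)/r)$ and $g=-(\theta\cdot\nabla\varphi)((x-z)/r)$. Define

$$\mathcal D_c^\omega=\epsilon_{aa'c}\big(X_{fe_a}X_{ge_{a'}}+X_{ge_{a'}}X_{fe_a}\big),\qquad W_c^\omega=e^H\mathcal D_c^\omega e^{-H},$$

$$k_\omega(x,x')=f(x)g(x')-g(x)f(x'),\qquad v_\omega=f\nabla g-g\nabla f .$$

Let $W_c,k,v$ be the integrals of $W_c^\omega,k_\omega,v_\omega$ against $d\omega=(y/2t)\,d^2z\,dr/r^2$. By Eq. 5, $\langle W_c^\omega O\rangle=\langle\mathcal D_c^\omega O\rangle$; in particular $\langle W_c\rangle=0$.

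Everywhere $|v|\le C$. Outside a boundary strip of width $CR$, we have $v=y\theta/2$ and $k$ depends only on $x-x'$. There its Fourier transform is

$$\hat k(p)=\pm\,\frac{iy}t\,\frac{p\cdot\theta}{p^4}\,w(p),\qquad w(p)=\int_{r_0|p|}^{R|p|}u^3\hat\varphi(u)^2du .\tag{13}$$

Note that $0\le w\le1$ and $\int_0^\infty w\,dp/p=2\pi t$.

*The linear term.* Write $\mathcal D_c^\omega=K_{ij}X_iX_j$, where $K$ is symmetric and $X_i=X_{f_i}$. At coinciding points:

- $K_{ij}f_i^af_j^{a'}=0$;
- $K_{ij}f_i^a\,df_j^{a'}=\epsilon_{aa'c}v_\omega$;
- $K_{ij}\partial_\mu f_i^a\,\partial_\nu f_j^{a'}$ is antisymmetric in $\mu,\nu$, so it vanishes against $h$.

Hence Eq. 8 gives, with no sum over $c$,

$$\mathcal D_c^\omega j(A)\simeq2h(v_\omega e_c,A)+2\epsilon_{aa'c}\,h(v_\omega e_{a'},e_a\times A).\tag{14}$$

Taking $A=v'e_c$ and summing over $c$ yields

$$\sum_c\langle\mathcal D_c^\omega j(v'e_c)\rangle\simeq(2-4)\,\mathcal T(v_\omega,v').\tag{15}$$

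With Eq. 9 this gives $\sum_c\langle W_cY_c\rangle=-2\mathcal T(v,\theta)+O(b^{-2}|\Lambda|)$.

*The quadratic term.* Let $r\le r'$. Write $\mathcal D_c^{\omega'}=K'_{kl}X_kX_l$ and $H_k=X_kH$, so that $W_c^{\omega'}=K'_{kl}(H_kH_l-X_kH_l)$. Integrating by parts with the smaller scale first gives the exact identity

$$\langle W_c^\omega W_c^{\omega'}\rangle=K'_{kl}\big\langle2K_{ij}(X_iH_k)(X_jH_l)+2X_l\mathcal D_c^\omega H_k-\mathcal D_c^\omega X_kH_l\big\rangle .\tag{16}$$

We sum over $c$ and take the three terms in reverse order.

In the third term, $K'_{kl}X_kH_l\simeq2j(v_{\omega'}e_c)$. By Eq. 15 it contributes $4\mathcal T(v_\omega,v_{\omega'})$.

In the second term, $X_l$ acts on Eq. 14 by rotating $h$. The result is a rotation-invariant linear function of the symmetric spin matrix $h$, hence a multiple of its trace. It vanishes when $h$ is the unit matrix, so it is zero.

The errors in these two terms are $O(b^{-2}r/r')$ per neighbouring pair. They integrate to $O(b^{-2}|\Lambda|)$.

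In the first term,

$$X_iH_k=\int\bar h(df_i,df_k)+j(f_i\times df_k)+O(b^{-2}r/r').$$

The first two parts have $L^2$ norms at most $C\tau r/r'$ and $CI(z,r)^{1/2}r/r'$. By Eq. 10 and the Cauchy–Schwarz inequality, all products other than $\bar h\bar h$ contribute at most

$$\frac{Cy^2}{t^2}\int_{\Lambda^\circ}d^2z\int\frac{dr}r\big(\tau I^{1/2}+I+b^{-2}\tau\big)\le C\eta\,\frac{y^2\tau^2}t|\Lambda| .$$

The $\bar h\bar h$ product is symmetric in $\omega,\omega'$. It integrates to the mean of

$$P=2\iint d^2x\,d^2x'\ \epsilon_{a_1a_2c}\,\epsilon_{a_3a_4c}\ \bar h^{a_1a_3}_{\mu\nu}(x)\,\bar h^{a_2a_4}_{\mu'\nu'}(x')\,(\partial_\mu\partial'_{\mu'}k)(\partial_\nu\partial'_{\nu'}k).$$

We have $|\nabla\nabla'k|\le Cy/[t(r_0+|x-x'|)]$, and $k=0$ for $|x-x'|>2R$. We may therefore set $\bar h=0$ in the boundary strip and use Eq. 13, at a cost $Cb^{-2}y^2\tau^2|\Lambda|/t$.

The functions $\Gamma_{\mu\mu'}(p)=p_\mu p_{\mu'}\hat k(p)$ obey $|\Gamma|+|p||\nabla\Gamma|\le Cy/(t|p|)$. Splitting the integral at $|p|=2|q|$ shows that, uniformly in $q$,

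$$\int\Gamma_{\mu\mu'}(p)\overline{\Gamma_{\nu\nu'}(p+q)}\,d^2p=\int\Gamma_{\mu\mu'}(p)\overline{\Gamma_{\nu\nu'}(p)}\,e^{-q^2/p^2}d^2p+O(y^2/t^2).$$

Let $\rho_p(x)$ be the symmetric matrix $\bar h_{\mu\nu}p_\mu p_\nu/p^2$, convolved with the Gaussian whose transform is $e^{-q^2/2p^2}$. Plancherel's theorem gives

$$P=2\int\frac{d^2p}{(2\pi)^2}\,p^4|\hat k|^2\int d^2x\,\big[({\rm tr}\rho_p)^2-{\rm tr}\rho_p^2\big]+O\Big(\frac{y^2\tau^2}{t^2}|\Lambda|\Big).$$

The bracket is at most $\frac23({\rm tr}\rho_p)^2$, whatever the anisotropy. By Lemma 2, $\int({\rm tr}\rho_p)^2d^2x\le(\tau+Cb^{-2})^2|\Lambda|$. By Eq. 13, $2\int p^4|\hat k|^2d^2p/(2\pi)^2\le y^2/t$.

Collecting terms, the right side of Eq. 12 is at most

$$\mathcal T(\theta-2v,\theta-2v)+\Big[\frac{y^2\tau^2}t\Big(\frac23+C\eta\Big)+Cb^{-2}\Big]|\Lambda| .$$

By Eq. 4, the first term is at most $\tau|\Lambda|[(1-y)^2+CR/L]$. This proves Eq. 7. ∎

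## The Neel temperature

**Theorem.** *Consider a model of the form of Eq. 3 for which Eq. 6 holds, with $0<\kappa\le2$, whenever $\beta\le b$. For large $b$ put*

$$\xi=\exp\Big(\frac{4\pi}3\kappa b+Cb^{3/4}\Big).\tag{17}$$

*If $\beta\le b$ and $0\le\alpha\le\xi^{-2}$, every Gibbs state is rotation invariant. For unit vector spins in layers $n,n'$, every Gibbs state moreover satisfies*

$$|\langle s_{x,n}\cdot s_{x',n'}\rangle|\le Ce^{-c|x-x'|/\xi-c|n-n'|}.$$

*Proof.* **Iteration.** Start from Eq. 6. While $\tau\ge b^{3/4}$, use Eq. 7 with $t=b^{1/2}$ and $y=3t/2\tau$. Each step replaces $\tau$ by

$$\tau-\tfrac32t\big[1-O(b^{-1/4}+\tau^{-1/4})\big].$$

The values of $t$ in these steps add up to at most $\frac23\kappa b+Cb^{3/4}$.

After that take $y=1$, for which Eq. 7 gives the bound $C_1(\tau^2+\tau)/t+C/b$. With $t=4C_1(\tau+1)$ each step halves $\tau$, down to $b^{-1/2}$. The values of $t$ now add up to $O(b^{3/4})$.

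The factors $b^{38}$ add only $O(b^{1/2}\ln b)$ to $\ln\ell$. We thus reach a length $\ell$ with $\tau(\ell)\le b^{-1/2}$. Put $D=\ell b^{12}$, rounded up to a multiple of $\ell$. For a suitable constant in Eq. 17 we have $bD\le\xi$, and hence $\beta\alpha D^2\le1/b$.

**Slow rotations are almost free.** Take a region of size $O(D)$ in one layer, made of $\ell$-boxes, with arbitrary boundary spins. Let $\phi$ be a bounded function varying on the scale $D$ and supported inside it. By Eqs. 4, 5, 8,

$$\sum_c\langle(X_{\phi e_c}H)^2\rangle=\sum_c\langle X_{\phi e_c}^2H\rangle\le Cb^{-1/2}.$$

By linearity, $\langle|X_fH|\rangle\le Cb^{-1/4}$ for vector-valued $f$ of the same kind.

Let $u$ be a fixed smooth $SU(2)$-valued map, rescaled by $D$ and equal to 1 near the boundary. Since $\pi_2(SU(2))=0$, it can be deformed to 1 through such maps. Along the deformation, the rotated density changes in $L^1$ at the rate $\langle|X_fH|\rangle$. Hence $\langle|e^{H(s)-H(us)}-1|\rangle\le Cb^{-1/4}$, and

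$${\rm Prob}\big(|H(us)-H(s)|>\delta\big)\le C\delta,\qquad\delta=b^{-1/8}.\tag{18}$$

**Interlayer bonds.** Take any Gibbs state of the stack. Shift $V'$ so that $V'\le-1$, and write each interlayer factor as $1+(e^{-\beta\alpha V'}-1)$. Call a bond open if the second term is chosen. Given the spins, bonds are open independently, with probability at most $C\beta\alpha$.

Integrate out the interior of every $\ell$-box whose interior meets no open bond. Given the open set $\Omega$, the retained spins have an energy $H_\Omega$. It is a sum of rotation-invariant box terms and open-bond terms.

**Orientation variables.** Fix a rotation by $\pi$, and let $G\in SU(2)$ be a lift of it. Then $G$ generates a group $\mathbb Z_4$. Tile each layer by cells of side $D$. To the cell vertices in a large finite set attach independent uniform variables $U_i\in\mathbb Z_4$, and put $U_i=1$ elsewhere.

Interpolate them to a smooth field $u_U(x)\in SU(2)$. Make it constant near vertices, continue it along strips around the edges, and fill each cell, which is possible because $\pi_1(SU(2))=0$. Use constant fillings for constant data. Making one choice for each $\mathbb Z_4$-orbit of local data ensures $u_{GU}=Gu_U$, with finitely many local shapes.

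Put $\tilde s=u_U^{-1}s$ on the retained sites. Given $(\Omega,\tilde s)$, the variables $U$ have weight $\exp[-H_\Omega(u_U\tilde s)]$ and boundary condition 1. This is a Markov field in which each vertex has at most 26 neighbours. The variables $GU$ have the same weight and boundary condition $G$.

Let $Q_i$ be the block of $6\times6$ cells centred at vertex $i$. Let $E_i$ be the event that at least one of the following occurs:

- an open bond meets the interior of $Q_i$;
- $|H(u_{U'}u_U^{-1}s)-H(s)|>\delta$ for some $U'$ that differs from $U$ only at $i$ and its eight in-plane neighbours.

Outside $E_i$, changing the variable at $i$ changes the energy by at most $2\delta$, for all values of its neighbours. The conditional laws at $i$ then differ by at most $C\delta$ in total variation.

Condition on $U$, on all spins outside the interior of $Q_i$, and on all bonds not meeting that interior. The spins inside have the single-layer law up to a factor $e^{O(1/b)}$. So Eq. 18 bounds the conditional probability of $E_i$ by $C\delta$. Any $n$ vertices contain at least $cn$ well-separated ones. Hence $n$ prescribed events $E_i$ occur together with probability at most $(C\delta)^{cn}$.

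**Absence of order.** We use the theorem of van den Berg and Maes [10]. For a finite-state Markov field, let $p_i$ be the largest total-variation distance between conditional laws at $i$. Then the marginals on a set under two boundary conditions differ by at most the probability that independent site percolation with parameters $p_i$ connects the set to the boundary.

After averaging over $(\Omega,\tilde s)$, a given self-avoiding path of $n$ vertices is occupied with probability at most $[C\delta+(C\delta)^c]^n$. There are at most $26^n$ such paths from a given vertex. For large $b$, the probability of a connection to distance $n$ is therefore at most $e^{-n}$.

Let $O$ be a bounded local observable. Its conditional mean given $\Omega$ and the retained spins is local and rotation covariant. Comparing the boundary conditions 1 and $G$ gives

$$|\langle O\rangle-\langle O\circ G\rangle|\le C_Oe^{-n}$$

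for every $n$. Rotations by $\pi$ generate $SO(3)$, so the state is invariant.

For the correlation function, place the $U$ variables within $n$ coarse steps of the first spin, so that $u_U=1$ on the box of the second. The same comparison gives $|\langle s\cdot s'\rangle-\langle Gs\cdot s'\rangle|\le Ce^{-n}$. The three rotations by $\pi$ about the coordinate axes sum to $-\mathbb 1$, which yields the stated decay. ∎

For Eq. 1 we have $\kappa=\sqrt3$. Choosing $b$ so that $\xi^2=J/J'$ proves Eq. 2. Setting $\alpha=0$ bounds the correlation length of a single triangular layer:

$$\ln\xi_{2D}\le\frac{4\pi}{\sqrt3}\beta+C\beta^{3/4}\qquad(\beta\to\infty).\tag{19}$$

For the $\sigma$-model there is also a lower bound. The unit vectors $\Phi=(\sqrt{\lambda_i}\,\mathbf n_i)\in\mathbb R^9$ have ferromagnetic nearest-neighbour couplings. The infrared bound [11] therefore gives a squared order parameter of at least

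$$1-\frac9{2\beta}\int\frac{d^3k/(2\pi)^3}{2-\cos k_1-\cos k_2+\alpha(1-\cos k_3)}=1-\frac{9(\mathcal L+O(1))}{4\pi\beta},$$

where $\mathcal L=\ln(1/\alpha)$. Together with the Theorem, this gives

$$\frac{2\pi}9-o(1)\ \le\ \frac{T_{\rm Neel}\,\mathcal L}{\rho_1+\rho_2+\rho_3}\ \le\ \frac{8\pi}3+o(1).\tag{20}$$

## Comparison with the perturbative RG

Let $x=\rho_{\rm in}/\rho_{\rm out}$. For $N=3$ the hypergeometric function in [1] is elementary. The leading term of that result and our upper bound are, respectively,

$$\frac{T^{\rm RG}_{\rm Neel}\,\mathcal L}{4\pi\rho_{\rm out}}=1+\frac{x\arctan\sqrt{x-1}}{\sqrt{x-1}},\qquad\frac{T_{\rm Neel}\,\mathcal L}{4\pi\rho_{\rm out}}\le\frac23(2+x)+o(1).$$

The two expressions have the same value and slope at $x=1$. For the triangular lattice, $x=2$ and $\rho_{\rm out}=\sqrt3JS^2/4$, and they equal $1+\pi/2=2.571$ and $8/3=2.667$. Likewise, the coefficient 7.255 in Eq. 19 is to be compared with 6.994 from [2]. Working with the trace matters here: replacing the stiffness tensor by its largest eigenvalue would give 21.8 instead of 14.51 in Eq. 2.

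The Theorem also applies to the collinear square-lattice Heisenberg model, with $\kappa=2$. It gives $\ln\xi_{2D}\le(8\pi/3+o(1))\beta$, against the predicted $2\pi\beta$. The explicit bound for this model extracted from [4] in [9] is of order $\beta^2$.

The vortex estimate of [1] was proposed for $J'\gtrsim10^{-14}J$. Eq. 2 proves that it cannot continue to $J'\to0$. A vortex transition at finite spin correlation length [12] is not excluded. We have not estimated the constant $C$, so no numerical prediction for a compound such as VCl$_2$ follows.

## Conclusion

For classical spins, the Neel temperature of the stacked triangular antiferromagnet vanishes at least as fast as $1/\ln(J/J')$. Vortices and other non-perturbative effects can raise the leading coefficient above its RG value by at most 3.8%. For the lattice $\sigma$-model the logarithmic law holds in both directions. We have not closed the remaining gap in the coefficient, proved a lower bound for Eq. 1 itself, or treated finite quantum spin.
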